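# Sharp variable selection in sparse additive models in all dimensions and with unknown smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the $s$ active components of a $d$-variate additive signal in Gaussian white noise of level $\varepsilon$. Sharp selection boundaries were known for known smoothness and under growth restrictions on $d$. We determine the minimax Hamming risk up to $o(s)$ for every ellipsoid, assuming only $d/s\to\infty$. We also find the sharp boundary for exact recovery. A single selector, depending only on $d$ and $\varepsilon$, attains the boundary for almost full recovery on all Sobolev and analytic classes when $\log\log(1/\varepsilon)=o(s\log(d/s))$. This condition is necessary for sharp adaptation to smoothness.

## 1. Introduction and results

### 1.1 The problem

The signal $f(x)=\sum_{j\le d}\eta_jf_j(x_j)$, with centred components $f_j$, is observed in Gaussian white noise of level $\varepsilon$. Taking Fourier coefficients and dividing by $\varepsilon$ gives
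$$X_{jk}=\eta_j\theta_{jk}+\xi_{jk},\qquad 1\le j\le d,\quad k\ge1,$$
with independent standard normal $\xi_{jk}$. The vector $\eta\in\{0,1\}^d$ has exactly $s$ ones. Operations on sequences are coordinatewise.

Let $0<c_1\le c_2\le\cdots\to\infty$, let $0<r<1/c_1$, and put $\rho=r^2/\varepsilon^2$. Each $\theta_j$ belongs to
$$\Theta=\{\theta:\theta^2\in\mathcal V\},\qquad \mathcal V=\Big\{v\ge0:\ \sum c_k^2v_k\le\varepsilon^{-2},\ \sum v_k\ge\rho\Big\}.$$
Thus each active $f_j$ lies in an ellipsoid and satisfies $\|f_j\|_2\ge r$. The two classes studied in [1], with their effective dimensions $n_\varepsilon$, are:

- **Sobolev:** $c_k=(2\pi\lceil k/2\rceil)^\sigma$ and $n_\varepsilon=(\pi^\sigma\varepsilon)^{-2/(2\sigma+1)}$.
- **Analytic:** $c_k=e^{2\pi\sigma\lceil k/2\rceil}$ and $n_\varepsilon=(\pi\sigma)^{-1}\log(1/\varepsilon)$.

For a selector $\hat\eta$, let $R(\hat\eta)=\sup_{\eta,\theta}\mathbb E\sum_j|\hat\eta_j-\eta_j|$, and let $R^*=\inf_{\hat\eta}R(\hat\eta)$. *Almost full recovery* means $R=o(s)$, and *exact recovery* means $R=o(1)$.

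All limits are along arbitrary sequences of problems with
$$\varepsilon\to0,\qquad L:=\log(d/s)\to\infty .$$
The ellipsoid may vary along the sequence, and $s$ may stay bounded.

### 1.2 Previous results

Put $u_\varepsilon^2=\frac12\min_{\mathcal V}\sum v_k^2$. For the two classes above, Butucea and Stepanova [1] showed that the boundary for almost full recovery is $u_\varepsilon^2=2L$. They assume $\log d=o(n_\varepsilon)$. Their selector requires known $\sigma$, and adapts to $s$ in a range $d^{c}\le s\le d^{C}$ with $0<c<C<1$. Under the same growth condition, the boundary for exact recovery is $u_\varepsilon=\sqrt{2\log d}+\sqrt{2\log s}$ [1, 2]. Larger $d$, general ellipsoids and unknown $\sigma$ are listed as open problems in [1].

These boundaries were extended to functional ANOVA models in [3, 4], with the same functional $u_\varepsilon$ and known smoothness. Sharp results for the underlying testing problem in the moderate deviation zone are due to Ermakov [5].

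Beyond that zone, the results I know for ellipsoids hold up to constant factors. Comminges and Dalalyan [6] obtained separation rates in a related selection model. Liu [7] obtained them for sparse additive models and studied adaptation to smoothness. Kim [8] obtained Sobolev testing rates for arbitrary prescribed error probabilities.

For scalar components, the Hamming risk inside the critical window is known [9, 10]. Groups without a smoothness constraint are treated in [11].

### 1.3 New results

Define
$$\phi(x)=\tfrac12\{x-\log(1+x)\},\qquad D(v)=\sum_k\phi(v_k),\qquad D_*=\min_{v\in\mathcal V}D(v).$$
The minimiser $v^*$ is unique (Lemma 1). Put
$$w^*=\frac{v^*}{1+v^*},\qquad V_*=\sum_k (w_k^*)^2\big(\tfrac12+v_k^*\big).$$
We will see that $D_*\le V_*\le4D_*$. Let $\Phi$ be the standard normal distribution function.

**Theorem 1 (minimax risk).** *For arbitrary ellipsoids,*
$$\frac{R^*}{s}=\Phi\Big(\frac{L-D_*}{\sqrt{V_*}}\Big)+o(1).$$
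*In particular, almost full recovery is possible if and only if $(D_*-L)/\sqrt L\to+\infty$.*

Call the ellipsoids *regular* if $c_1\ge1/A_0$ and $c_{A_0k}\ge2c_k$ for all $k$, for some fixed integer $A_0$. Sobolev and analytic classes of any fixed smoothness and radius are regular.

**Theorem 2 (adaptation).** *The selector $\hat\eta$ of Section 5 depends only on $d$ and $\varepsilon$. On regular ellipsoids it satisfies (a) and (b).*

*(a) If $\log\log(1/\varepsilon)=o(sL)$ and $\liminf D_*/L>1$, then $R(\hat\eta)=o(s)$.*

*(b) If $\log\log(1/\varepsilon)=o(s\sqrt L/\log L)$, then $R(\hat\eta)=R^*+o(s)$ for every sequence of radii $r$.*

*(c) The first condition in (a) is necessary. Suppose $sL=O(\log\log(1/\varepsilon))$ and fix $0<\sigma_-<\sigma_+$. There is $\delta>0$ such that, if $R_\sigma$ denotes the risk on the Sobolev class of smoothness $\sigma$ at the radius where $D_*=(1+\delta)L$, then*
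$$\liminf\ \inf_{\tilde\eta}\ \sup_{\sigma_-\le\sigma\le\sigma_+}R_\sigma(\tilde\eta)/s\ge\delta.$$

*(d) If the ellipsoid is known, regular or not, a selector that uses neither $s$ nor $r$ has risk $o(s)$ whenever $\liminf D_*/L>1$.*

For exact recovery we need a family of functionals. For $0\le\lambda\le1$ put
$$f_\lambda(w,x)=\frac12\Big\{\frac{wx}{1+\lambda w}+\frac{\log(1+\lambda w)}{\lambda}+\log(1-w)\Big\},\qquad \phi_\lambda(x)=\max_{0\le w<1}f_\lambda(w,x),$$
where the middle term equals $w$ at $\lambda=0$. Then $0\le\phi_\lambda\le\phi_0=\phi$. Let
$$D_\lambda=\min_{v\in\mathcal V}\sum_k\phi_\lambda(v_k),\qquad \Gamma=\sup_{0<\lambda\le1}\frac{D_\lambda}{\log d+\lambda^{-1}\log s}.$$

**Theorem 3 (exact recovery).** *Consider arbitrary ellipsoids.*

*(a) If $\liminf\Gamma>1$, then $R^*\to0$. If the ellipsoids are regular and $\log\log(1/\varepsilon)=o(\log d)$, this is achieved by a selector depending only on $d$ and $\varepsilon$.*

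*(b) If $\limsup\Gamma<1$, then $\liminf\inf_{\tilde\eta}\sup_{\eta,\theta}\mathbb P(\tilde\eta\ne\eta)\ge1-e^{-1}$.*

Finally, we compute the critical radius $r_*$ for almost full recovery, defined by $D_*=L$. The quantity $D_*$ is convex in $r^2$ and vanishes at $0$. So Theorem 1 gives $R^*/s\to0$ if $\liminf r/r_*>1$, and $R^*/s\to1$ if $\limsup r/r_*<1$.

For $0<\alpha\le1$ and $0<x\le1$ set
$$v_\alpha(x)=\frac{\alpha(1-x^{2\sigma})}{1-\alpha(1-x^{2\sigma})},\qquad \tau_\alpha=\Big(\int_0^1x^{2\sigma}v_\alpha\Big)^{-\frac1{2\sigma+1}},\qquad \kappa_\alpha=\tau_\alpha\int_0^1\phi(v_\alpha).$$
Then $\tau_1=(1+\frac1{2\sigma})^{1/(2\sigma+1)}$. Also $\kappa_1=2\sigma^2\tau_1/(1-2\sigma)$ if $\sigma<\frac12$, and $\kappa_1=\infty$ otherwise.

**Theorem 4 (explicit constants).** *Fix $\sigma>0$. Suppose $\varepsilon^2L\to0$ and $L/n_\varepsilon\to\kappa\in[0,\infty]$.*

*(a) If $\kappa=0$, then for both classes $D_*\sim u_\varepsilon^2/2$ whenever $D_*\asymp L$.*

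*(b) For the Sobolev class with $0<\kappa<\kappa_1$, there is $\alpha\in(0,1)$ with $\kappa_\alpha=\kappa$, and*
$$r_*^2\sim\varepsilon^2n_\varepsilon\tau_\alpha\int_0^1v_\alpha .$$
*If $\kappa_1\le\kappa\le\infty$, then $r_*^2\sim2\varepsilon^2(L+\sigma\tau_1n_\varepsilon)$.*

*(c) For the analytic class with $\kappa>0$, we have $r_*^2\sim\varepsilon^2n_\varepsilon\,\phi^{-1}(L/n_\varepsilon)$.*

Theorems 1, 2(d) and 4(a) contain the almost full recovery theorems of [1]. The criterion $u_\varepsilon^2=2L$ itself fails in general. For example, for Sobolev classes with $\kappa=\infty$ it predicts $r_*^2=o(\varepsilon^2L)$, whereas $r_*^2\sim2\varepsilon^2L$. For $\sigma<1/2$ there is a further transition at the finite value $\kappa_1$. Beyond it, an asymptotically least favourable signal puts a positive fraction of its energy on the first coefficient.

**Methods.** Gaussian least favourable priors go back to Pinsker and Ermakov [12, 13]. Here the prior must satisfy the constraints exactly and cost only $O(\log L)$ in log-likelihood. Lemma 2 constructs such a prior. The adaptive selector combines an order-restricted likelihood ratio with a step-up rule in the spirit of Benjamini and Hochberg [14]. Theorem 3 uses the classical exponential tilting argument for error exponents.

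Below, $c$ and $C$ are positive constants. We pass to subsequences freely.

## 2. Quadratic statistics and the extremal problem

Let $P_\theta$ be the law of one row $X=\theta+\xi$, and let $N_v=\bigotimes_kN(0,1+v_k)$. A *weight* is a finitely supported sequence $w$ with values in $[0,1)$. Put
$$\ell_w=\tfrac12\sum\{w_kX_k^2+\log(1-w_k)\},\qquad G(w)=-\tfrac12\sum\{w_k+\log(1-w_k)\}\ge\tfrac14\sum w_k^2.$$
Then $e^{\ell_w}=dN_{w/(1-w)}/dP_0$, so $P_0(\ell_w\ge t)\le e^{-t}$. Also
$$E_\theta\ell_w=\tfrac12\sum w_k\theta_k^2-G(w),\qquad \operatorname{Var}_\theta\ell_w=\sum w_k^2\big(\tfrac12+\theta_k^2\big)\le2E_\theta\ell_w+4G(w).\tag{1}$$
For $m\ge2$, the $m$th cumulant of $\ell_w$ is $\frac12(m-1)!\sum w_k^m(1+m\theta_k^2)\le m!\operatorname{Var}_\theta\ell_w$. Hence the standardised $\ell_w$ is asymptotically normal along any sequence for which its variance tends to infinity.

From $\phi'(x)=x/(2(1+x))$ we get $\phi(x)\le x^2/4$, $\phi(2x)\le4\phi(x)$, and
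$$\frac{\min(x,x^2)}8\le\frac{x^2}{4(1+x)}\le\phi(x)\le\frac{x^2}{2(1+x)}.\tag{2}$$
It follows that $D_*\le V_*\le4D_*$ and $G(w^*)=\frac12\sum w_k^*v_k^*-D_*\le D_*$. By Cauchy–Schwarz, (2) also gives
$$\sum_{k\le K}v_k\le C\big(D(v)+\sqrt{KD(v)}\big).\tag{3}$$

**Lemma 1.** *Let $0\le\lambda\le1$. The minimiser $v$ defining $D_\lambda$ is unique and is $\ell_1$-continuous in $\lambda$. It satisfies both constraints with equality. Let $w_k$ maximise $f_\lambda(\cdot,v_k)$, and put $\omega=w/(1+\lambda w)$ and $\bar v=w/(1-w)$.*

*(i) The sequence $w$ is nonincreasing with finite support $\{1,\dots,K\}$. Moreover $\sum\omega_k\theta_k^2\ge\sum\omega_kv_k$ on $\Theta$, with equality if $\theta$ is supported in $\{1,\dots,K\}$ and satisfies both constraints with equality.*

*(ii) Put $a_\lambda=D(\bar v)>0$ and $b_\lambda=\lambda(D_\lambda-a_\lambda)$. These are continuous in $\lambda$, and $a_\lambda\le D_\lambda$, $b_0=0$, $b_1\ge a_1$.*

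*(iii) For regular ellipsoids, $Kw_1^2\le CD_\lambda$. If also $D_\lambda\ge1$, then $K\le C\varepsilon^{-4}$. Here $C=C(A_0)$.*

*Proof.* The function $f_\lambda(\cdot,x)$ is strictly concave, and its maximiser $w$ solves
$$x=(1+\lambda)(1+\lambda w)\,w/(1-w).\tag{4}$$
Thus $\phi_\lambda'(x)=w/(2(1+\lambda w))$ is strictly increasing and at most $1/2$. The set $\mathcal V$ is convex and compact in $\ell_1$, and the objective is jointly continuous in $(\lambda,v)$. This gives existence, uniqueness and continuity.

Since $c_1r<1$, Slater's condition holds. Lagrange multipliers give $\omega_k=(\alpha-\mu c_k^2)_+$ with $\alpha,\mu\ge0$. Both multipliers are positive because $0<\sum v_k<\infty$. So the support is finite and both constraints are equalities. For $\theta\in\Theta$,
$$\sum\omega_k\theta_k^2\ge\sum(\alpha-\mu c_k^2)\theta_k^2\ge\alpha\rho-\mu\varepsilon^{-2}=\sum\omega_kv_k.$$
This proves (i).

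In (ii), continuity follows from that of $v$, since $\bar v\le v$. We have $a_0=D_0$, and (4) gives
$$2b_\lambda=\sum\Big\{\frac{\lambda^2w_k^2}{1-w_k}-\lambda w_k+\log(1+\lambda w_k)\Big\}\ge0.$$
At $\lambda=1$ this yields $2(b_1-a_1)=\sum\{\log\frac{1+w_k}{1-w_k}-2w_k\}\ge0$.

For (iii), $k\le K/A_0$ implies $c_k^2\le c_K^2/4$, hence $\omega_k\ge\frac34\omega_1$. Since $w/2\le\omega\le w$, at least $K/(2A_0)$ of the $w_k$ are at least $3w_1/8$. Therefore
$$Kw_1^2\le C\sum w_k^2\le Ca_\lambda\le CD_\lambda,\qquad Kw_1\le C\sum v_k=C\rho.$$
Finally, $1\le D_\lambda\le w_1\rho/2$ gives $K\le C\rho^2\le C\varepsilon^{-4}$. ∎

For $\lambda=0$, part (i) says that $E_\theta\ell_{w^*}\ge D_*$ on $\Theta$. By (1) and Chebyshev's inequality, for fixed $\delta>0$,
$$\sup_\Theta P_\theta\big(\ell_{w^*}<(1-\delta)D_*\big)\to0\quad\text{if }D_*\to\infty.\tag{5}$$

Each $D_\lambda$ is convex in $\rho$, with $0<D_\lambda\le\rho/2$. Lowering $r$ only enlarges $\Theta$. So in upper bounds we may lower $D_\lambda$ to any smaller positive value.

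## 3. Tools for lower bounds

**Lemma 2 (a nearly Gaussian prior with exact constraints).** *Let $\Lambda\ge2$, and let $x\in[0,\infty)^K$ satisfy $D(x)\le\Lambda$. Let $H\subset\mathbb R^K$ be a subspace of dimension at most $3$. There is a random vector $\zeta$ with $\zeta^2-\mathbf 1\perp H$ almost surely, such that the law $Q$ of $\sqrt x\,\zeta+\xi$, with $\xi$ independent standard normal, satisfies*
$$Q(A)\le C\Lambda^{-1/2}+C\Lambda^8N_x(A)^{1/2}$$
*for every event $A$. The constant $C$ is absolute.*

*Proof.* Let $I=\{k:x_k>1/\Lambda\}$. By (2), $\sum_Ix_k\le8\Lambda^2$ and $\sum_{I^c}x_k^4\le8/\Lambda$. We construct $\zeta$ independently on $I^c$ and on $I$.

*Step 1: small coordinates.* On $I^c$ take independent random signs. Put $y=x_k/(1+x_k)$. A Gaussian integral shows that the $\chi^2$-divergence of the law of $\pm\sqrt{x_k}+\xi_k$ from $N(0,1+x_k)$ is
$$(1-y^2)^{-1/2}e^{-y^2/(1-y^2)}\cosh\frac{y}{1-y^2}-1=O(y^4).$$
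So replacing all these signs by standard normal variables changes $Q$ by at most $C\Lambda^{-1/2}$ in total variation. If $I$ is empty, we are done.

*Step 2: an event of constant probability.* The restrictions of $H$ and $x$ to $I$ span a space of dimension $p\le4$. Let $\mathbf a_k\in\mathbb R^p$, $k\in I$, be the rows of a matrix whose columns are an orthonormal basis of this space. Then $|\mathbf a_k|\le1$ and $\sum\mathbf a_k\mathbf a_k^\top=\mathrm{Id}$. For independent standard normal $g_k$ put
$$U=\sum\mathbf a_k(g_k^2-1),\qquad W=\sum\mathbf a_k\mathbf a_k^\top(g_k^2-1),\qquad E=\{|U|^2+\|W\|_F^2\le1/16\}.$$
We claim that $\mathbb P(E)\ge c$. Write $(U,W)=\sum\mathbf b_k(g_k^2-1)$, where $\mathbf b_k\in\mathbb R^{20}$ and $\sum|\mathbf b_k|^2\le8$.

Fix a smooth function $F$ lying between the indicators of the centred balls of radii $1/16$ and $1/8$. For the sum over $|\mathbf b_k|\le\tau$, Lindeberg's replacement argument shows that the expectation of $F$ is within $C\sum|\mathbf b_k|^3\le C\tau$ of its expectation under the Gaussian law with the same covariance. That covariance has trace at most $16$, so the Gaussian expectation is at least an absolute $c_0>0$. Fix $\tau$ with $C\tau\le c_0/2$. This partial sum then has norm at most $1/8$ with probability at least $c_0/2$.

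At most $8/\tau^2$ indices remain. Independently, and with probability bounded below, they all satisfy $|g_k^2-1|\le\tau/64$. Their contribution then has norm at most $1/8$. This proves the claim.

*Step 3: exact correction.* On $E$ define
$$Y=-(\mathrm{Id}+W)^{-1}U,\qquad \zeta_k=g_k\sqrt{1+\mathbf a_k\cdot Y}.$$
Then $|Y|\le1/3$ and $\sum\mathbf a_k(\zeta_k^2-1)=U+(\mathrm{Id}+W)Y=0$. This gives the required orthogonality, and also $\sum_Ix_k\zeta_k^2=\sum_Ix_k$.

By the pigeonhole principle, there is a deterministic $y_0$ with $|y_0|\le1/3$ such that $E'=E\cap\{|Y-y_0|\le\Lambda^{-2}\}$ has probability at least $c\Lambda^{-8}$. We take the law of $\zeta$ conditional on $E'$.

*Step 4: comparison.* Put $\zeta_k'=g_k\sqrt{1+\mathbf a_k\cdot y_0}$. On $E'$ we have $|\zeta_k-\zeta_k'|\le\frac32\Lambda^{-2}|\zeta_k|$, so $\sum_Ix_k(\zeta_k-\zeta_k')^2\le C\Lambda^{-2}$. Replacing $\zeta$ by $\zeta'$ therefore changes $Q$ by at most $C/\Lambda$ in total variation.

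Removing the conditioning costs a factor $C\Lambda^8$. Unconditionally $\zeta'$ is Gaussian, and its density with respect to the standard Gaussian law has second moment
$$\prod_k\big(1-(\mathbf a_k\cdot y_0)^2\big)^{-1/2}\le(1-|y_0|^2)^{-1/2}\le2.$$
By Cauchy–Schwarz, the resulting law of the observation gives $A$ probability at most $(2N_x(A))^{1/2}$. ∎

The next lemma is a standard type of Bayes reduction; compare [11].

**Lemma 3.** *Let $Q=\int P_\theta\,d\pi$, where $\pi$ is a prior on $\Theta$ supported in a bounded subset of some $\mathbb R^K$. For $0<p<1$ put $\beta=\inf\{Q(A^c):P_0(A)\le p\}$. Then*
$$R^*/s\ge\beta\,\{1-(1-p)^{\lfloor d/s\rfloor-1}\},$$
$$\inf_{\tilde\eta}\sup_{\eta,\theta}\mathbb P(\tilde\eta\neq\eta)\ge\{1-(1-\beta)^s\}\{1-(1-p)^{d-s}\}.$$

*Proof.* The likelihood ratio $Y=dQ/dP_0$ is real analytic and nonconstant, so its law has no atoms. Choose $t$ with $P_0(Y>t)=p$. Then $Q(Y\le t)\ge\beta$. Draw the active $\theta_j$ independently from $\pi$.

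For the first bound, form $s$ disjoint groups of size $\lfloor d/s\rfloor$, and activate one uniformly chosen index in each. Suppose the active index of a group has $Y\le t$ and another index in the group has $Y>t$. Then the active index has posterior probability below $1/2$, so the Bayes selector misses it.

For the second bound, choose the support uniformly. The Bayes rule selects the $s$ largest likelihood ratios. It errs if some active index has $Y\le t$ and some inactive index has $Y>t$. ∎

## 4. Proof of Theorem 1

Write $v=v^*$ and $w=w^*$. We may assume $(D_*-L)/\sqrt{V_*}\to z\in[-\infty,\infty]$. If $z$ is finite, then $D_*=L+O(\sqrt L)$ and $V_*\asymp L$.

**Lower bound.** We may assume $z<\infty$, so eventually $D_*\le2L$. Apply Lemma 2 with $x=v$, $\Lambda=2L$ and $H=\operatorname{span}(v,c^2v,w^2v)$. Then $\theta=\sqrt v\,\zeta$ satisfies, almost surely,
$$\theta\in\Theta,\qquad E_\theta\ell_w=D_*,\qquad\operatorname{Var}_\theta\ell_w=V_*.$$
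Take $p=Le^{-L}$ and $t=L-20\log L$. If $P_0(A)\le p$, then $N_v(A\cap\{\ell_w\le t\})\le e^tp=L^{-19}$. Lemma 2 therefore gives, uniformly in such $A$,
$$Q(A)\le Q(\ell_w>t)+o(1)=\Phi(z)+o(1).$$
The last step uses asymptotic normality if $z$ is finite, and Chebyshev's inequality if $z=-\infty$. Lemma 3 now gives $\liminf R^*/s\ge\Phi(-z)$.

**Upper bound.** If $z=-\infty$, select nothing. If $z=+\infty$, lower $r$ so that $D_*=L+y\sqrt L$, apply the finite case, and let $y\to\infty$. So suppose $z$ is finite.

The variance of $\ell_w$ varies over $\Theta$, so we add two perturbed weights. Put
$$\delta=L^{-1/5},\qquad w^\pm=w\pm\delta w(1-w).$$
We claim that for every $t=L+o(\sqrt L)$,
$$\sup_\Theta P_\theta\big(\max(\ell_w,\ell_{w^+},\ell_{w^-})<t\big)\le\Phi(-z)+o(1).\tag{6}$$
For $\theta\in\Theta$ let
$$\Delta_1=\sum w_k(\theta_k^2-v_k)\ge0,\qquad\Delta_2=\sum w_k(1-w_k)(\theta_k^2-v_k).$$
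Then $E_\theta\ell_w=D_*+\Delta_1/2$ and $\operatorname{Var}_\theta\ell_w=V_*+\Delta_1-\Delta_2$. Using $(1-w)(1+v)=1$ and $1-w^\pm=(1-w)(1\mp\delta w)$, we get
$$E_\theta\ell_{w^\pm}-E_\theta\ell_w=\pm\frac\delta2\Delta_2+\frac12\sum\{\pm\delta w_k+\log(1\mp\delta w_k)\}\ge\pm\frac\delta2\Delta_2-C\delta^2L.$$
The same identity at $\theta=0$ shows that $G(w^\pm)=O(L)$.

If $\max(\Delta_1,|\Delta_2|)\le L^{9/10}$, then $\ell_w$ has mean at least $D_*$ and variance $(1+o(1))V_*$. Asymptotic normality gives the bound in (6). Otherwise, one of the three statistics has mean at least $t+L^{7/10}/3$. By (1) and Chebyshev's inequality, it exceeds $t$ with probability tending to one, uniformly in $\theta$. This proves (6).

Select row $j$ when the maximum in (6) is at least $L+\log L$. The expected number of false selections is at most $3s/L$, and (6) bounds the expected fraction of missed components. ∎

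## 5. The adaptive selector and the proof of Theorem 2

### 5.1 Construction

Let
$$M=\lceil5\log_2(1/\varepsilon)\rceil,\qquad\mathcal I=\{(m,q)\in\mathbb Z_{\ge0}^2:m+q\le M\},\qquad h=\log|\mathcal I|.$$
Thus $h=O(\log\log(1/\varepsilon))$.

For $\iota=(m,q)$, split the first $2^{m+q}$ coordinates into $2^q$ consecutive blocks of length $2^m$. Let $T^\iota$ be the supremum of $\ell_w$ over all nonincreasing weights that are constant on each block and vanish after the last one. Define the score
$$Z^\iota=\psi_q(T^\iota),\qquad\psi_q(t)=t-(q+2)(1+t)^{1/3}.$$
Write $Z_j^\iota$ for the score of row $j$. For $1\le l\le d$ put
$$\gamma_l=4+\log\Big(1+\frac{\log(d/l)}{1+h/l}\Big),\qquad t_l=\log(d/l)+\gamma_l\,(1+h/l).$$

**The selector.** Let $\hat l$ be the largest $l$ such that, for some single $\iota\in\mathcal I$, at least $l$ rows satisfy $Z_j^\iota\ge t_l$. For the first such $\iota$, select the $\hat l$ rows with the largest scores. If there is no such $l$, put $\hat l=0$ and select nothing.

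All selected rows use the same $\iota$, so they share the cost $h$ of choosing it. This is the source of the factor $s$ in Theorem 2(a).

### 5.2 Three lemmas

**Lemma 4.** *For $t\ge0$, $P_0(Z^\iota\ge t)\le e^{-t}$.*

*Proof.* Consider the random walk whose increments are the block averages of $X_k^2$, and take its least concave majorant. For a face $F$ of the majorant, let $Y_F$ be its slope and $\nu_F$ the number of coordinates it covers. By summation by parts, replacing the block averages by these slopes can only increase $\ell_w$, with equality when $w$ is constant on faces. The maximising value $(1-1/Y_F)_+$ is nonincreasing from face to face. Hence
$$T^\iota=\sum_F\nu_F\,\phi\big((Y_F-1)_+\big).$$

We use the following classical description, which goes back to Sparre Andersen and Spitzer; see [15, Section 2]. For a walk with $N$ i.i.d. continuously distributed increments, the unordered face lengths and increments can be generated as follows. Take the cycle lengths of a uniform permutation of $N$ elements. To each cycle of length $i$, independently assign an increment distributed as the sum of $i$ steps.

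In this representation $Y_F\sim\chi^2_\nu/\nu$, with $\nu=\nu_F$. By Stirling's lower bound, the density of $\log Y_F$ at $y$ is at most $\sqrt{\nu/(4\pi)}\,e^{-\nu\phi(e^y-1)}$. Also $\phi(e^y-1)\ge y^2/4$ for $y\ge0$. Thus for $0<x\le1$,
$$\mathbb E\,e^{(1-x)\nu\phi((Y_F-1)_+)}\le1+\sqrt{\frac\nu{4\pi}}\int_0^\infty e^{-x\nu y^2/4}\,dy=1+\frac1{2\sqrt x}.$$
The number of cycles has generating function $\prod_{i\le N}(1+(y-1)/i)$. Therefore
$$E_0\,e^{(1-x)T^\iota}\le\prod_{i\le2^q}\Big(1+\frac1{2i\sqrt x}\Big)\le e^{(q+1)/(2\sqrt x)}.$$
Taking $x=(1+t)^{-2/3}$ gives $P_0(T^\iota\ge t)\le e^{-\psi_q(t)}$. The function $\psi_q$ is convex and negative at $0$, so it is increasing wherever it is nonnegative. The lemma follows. ∎

**Lemma 5.** *Fix $C_0$. Let $\Lambda$ be large and $K\le2^M$. There is $\iota\in\mathcal I$, depending only on $K$ and $\Lambda$, with the following property. If $w$ is a nonincreasing weight supported in $\{1,\dots,K\}$ and $Kw_1^2\le C_0\Lambda$, then for all $\theta$ and all $0\le t\le3\Lambda$,*
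$$P_\theta\big(Z^\iota<t,\ \ell_w\ge t+\Lambda^{2/5}\big)\le e^{-c\Lambda^2}.$$

*Proof.* Choose $m+q=\lceil\log_2K\rceil$ with $q=\min(\lceil\log_2K\rceil,\lceil3\log_2\Lambda\rceil)$. Since $(q+2)\Lambda^{1/3}=o(\Lambda^{2/5})$, it suffices to bound $P_\theta(T^\iota<\ell_w-1)$. This probability is zero if $m=0$.

If $m>0$, then $2^m\le2K/\Lambda^3$, so $2^mw_1^2\le C\Lambda^{-2}$. On each block, let $\tilde w$ equal the value of $w$ at the first index of that block. Then $\tilde w\ge w$, and $\tilde w_k\le w_{k-2^m}$ for $k>2^m$. With $y=\tilde w-w$, it follows that
$$G(\tilde w)-G(w)\le2^mw_1^2\le\tfrac12,\qquad\sum y_k^2\le\sum(\tilde w_k^2-w_k^2)\le C\Lambda^{-2}.$$
Hence $T^\iota\ge\ell_{\tilde w}\ge\ell_w+B-\frac12$, where $B=\frac12\sum y_k(X_k^2-1)$. For every $\theta$ and $x\ge0$,
$$E_\theta e^{-xB}\le\prod e^{xy_k/2}(1+xy_k)^{-1/2}\le e^{x^2\sum y_k^2/4}.$$
So $P_\theta(B<-\frac12)\le e^{-c\Lambda^2}$. ∎

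**Lemma 6.** *Apply the selector to any finite family of scores satisfying the bound of Lemma 4, with $h=\log|\mathcal I|=o(sL)$. Fix $\delta\in(0,1)$ and put $t^\delta=\max_{\delta s\le l\le s}t_l$. Then*
$$R(\hat\eta)/s\le\min_{\iota}\sup_\Theta P_\theta(Z^\iota<t^\delta)+\delta+o(1).$$
*Moreover $t^\delta=L+o(L)$. If $h=o(s\sqrt L/\log L)$, then $t^\delta=L+o(\sqrt L)$.*

*Proof.* Put $y=L/(1+h/s)$, so $y\to\infty$. Uniformly for $l/s$ in compact subsets of $(0,\infty)$,
$$\gamma_l=\log y+O(1)\to\infty,\qquad t_l=L+O(Ly^{-1}\log y).$$
This gives both statements about $t^\delta$.

Let $F$ be the number of false selections. The Hamming loss equals $s-\hat l+2F$.

Let $B_l$ be the event that, for some $\iota$, at least $n_l=\lceil2l/\gamma_l\rceil$ inactive rows have $Z_j^\iota\ge t_l$. Since $ed/n_l\le(d/l)e^{\gamma_l/2}$ and $n_l\gamma_l\ge2l$,
$$\mathbb P(B_l)\le e^h(ed/n_l)^{n_l}e^{-n_lt_l}\le e^{-n_l\gamma_l/2}\le e^{-\max(l,\gamma_l/2)}.$$
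If $\hat l\ge1$ and $B_{\hat l}$ fails, then $F\le2\hat l/\gamma_{\hat l}\le\hat l/2$, and hence $\hat l\le2s$. Thus
$$\mathbb EF\le\max_{l\le2s}\frac{2l}{\gamma_l}+\sum_l l\,e^{-\max(l,\gamma_l/2)}.$$
The maximum is $o(s)$. The sum is bounded, and when $s$ is bounded it tends to zero by dominated convergence. So $\mathbb EF=o(s)$.

Now fix $\iota$, and let $W$ be the number of active rows with $Z_j^\iota\ge t^\delta$. If $W\ge\delta s$, then $\hat l\ge W$. In all cases, therefore, $s-\hat l\le s-W+\delta s$. Taking expectations completes the proof. ∎

### 5.3 Proof of parts (a), (b) and (d)

**(a)** Lower $r$ so that $D_*=(1+\delta_0)L$ for a fixed $\delta_0>0$. By Lemma 1(iii), Lemma 5 applies to $w^*$ with $\Lambda=D_*$. Together with (5), it gives $\sup_\Theta P_\theta(Z^\iota<t^\delta)\to0$. Apply Lemma 6 and let $\delta\downarrow0$.

**(b)** Let $z$ be as in Section 4. If $z=-\infty$, Lemma 6 gives $R(\hat\eta)\le(1+o(1))s$. The case $z=+\infty$ reduces to finite $z$ as before.

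For finite $z$, the weights $w^*,w^+,w^-$ are nonincreasing, have the same support, and are bounded by $2w^*_1$. Lemma 5 applies to all three with the same $\iota$ and with $\Lambda=L$. Since $t^\delta+L^{2/5}=L+o(\sqrt L)$, (6) and Lemma 6 give $R(\hat\eta)/s\le\Phi(-z)+\delta+o(1)$. Let $\delta\downarrow0$ and use Theorem 1.

**(d)** For each positive integer $n$ in the range of $r\mapsto D_*$, let $w^{(n)}$ be the weight $w^*$ at the radius where $D_*=n$. Use the single score
$$Z=\sup_n\{\ell_{w^{(n)}}-\log(n(n+1))\}.$$
Then $P_0(Z\ge t)\le e^{-t}$ and $h=0$. If $D_*\ge(1+\delta_0)L$, apply (5) at $n=\lfloor(1+\delta_0)L\rfloor$, and then Lemma 6. ∎

### 5.4 Proof of part (c)

We mix over nearly orthogonal smoothness levels, as in Spokoiny's lower bound for adaptive testing [16].

Take $J=\lceil\sqrt{\log(1/\varepsilon)}\,\rceil$ equally spaced values in $[\sigma_-,\sigma_+]$. Fix $\delta\in(0,1/4]$ such that eventually $\log J\ge5\delta sL$. For each grid value $\sigma$, let $v^\sigma$ be the minimiser at the radius where $D_*=(1+\delta)L$. This radius exists for small $\varepsilon$, because $D_*\asymp\varepsilon^{-2}$ at a fixed small radius. All constants below are uniform in $\sigma$.

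*Near orthogonality.* Put $k_\sigma=\varepsilon^{-4/(4\sigma+1)}$, and let $K$ be the size of the support of $v^\sigma$. The ellipsoid constraint is an equality, so (3) gives $\varepsilon^{-2}\le CLK^{2\sigma+1/2}$. Hence $K\ge cL^{-2}k_\sigma$, and Lemma 1(iii) gives
$$\max_kv_k^\sigma\le CL^{3/2}k_\sigma^{-1/2}\to0.$$
Using (3) for $k\le k_\sigma$ and the ellipsoid constraint for $k>k_\sigma$, we also get $\sum_kv_k^\sigma\le CL\sqrt{k_\sigma}$. So for grid values $\sigma<\sigma'$,
$$\sum_kv_k^\sigma v_k^{\sigma'}\le CL^{5/2}\sqrt{k_{\sigma'}/k_\sigma}\le CL^{5/2}e^{-c\sqrt{\log(1/\varepsilon)}}\le1.$$

*Likelihood ratios.* The prior $\theta_k=\pm\sqrt{v_k^\sigma}$, with independent signs, has likelihood ratio
$$Y_\sigma=\prod_ke^{-v_k^\sigma/2}\cosh\big(\sqrt{v_k^\sigma}X_k\big).$$
For distinct grid values, $E_0Y_\sigma Y_{\sigma'}=\prod_k\cosh\sqrt{v_k^\sigma v_k^{\sigma'}}\le e^{1/2}$.

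Under $P_0$, a factor with parameter $v$ has mean $1$, variance $v^2/2+O(v^4)$, and third absolute central moment $O(v^3)$. By Taylor expansion its $(1+\delta)$th moment is $1+\delta(1+\delta)v^2/4+O(v^3)$. Since $\frac14\sum(v_k^\sigma)^2\sim(1+\delta)L$,
$$E_0Y_\sigma^{1+\delta}\le\exp\{\delta((1+\delta)^2+o(1))L\}.$$

Choose $\sigma$ uniformly from the grid and the support $S$ uniformly among sets of size $s$. Give the active rows independent signs as above. Conditionally on $S$, the density of the data with respect to pure noise is
$$Y_S=J^{-1}\sum_\sigma\prod_{j\in S}Y_\sigma(X_j).$$
Apply Markov's inequality to the $\delta$th power of the product for the true $\sigma$, noting that $(1+\delta)^2<1+3\delta$. Apply it also to the remaining terms, whose total expectation is at most $e^{s/2}$. With probability tending to one,
$$Y_S\le J^{-1}e^{(1+3\delta)sL}+e^{sL/2}\le2e^{(1-2\delta)sL}.$$

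*Conclusion.* A Hamming ball of radius $\delta s$ contains at most $(ed/(\delta s))^{\delta s}$ sets, and $\binom ds\ge e^{sL}$. Changing measure to pure noise, every selected set $\tilde S$ therefore satisfies
$$\mathbb P(|\tilde S\triangle S|\le\delta s)\le o(1)+2e^{(1-2\delta)sL}\Big(\frac{ed}{\delta s}\Big)^{\delta s}e^{-sL}\to0.$$
The Bayes risk is thus at least $(\delta-o(1))s$. ∎

## 6. Proof of Theorem 3

**(a)** Fix $\delta>0$ with $\liminf\Gamma>1+\delta$. We first find a weight $w$ and a number $\Lambda\ge\log d$ such that
$$s\sup_\Theta P_\theta(\ell_w<t)\to0\quad\text{whenever }t=\log d+o(\Lambda).\tag{7}$$

If $s$ is bounded, use $D_0\ge D_\lambda$ and lower $r$ so that $\Lambda:=D_0=(1+\delta)\log d$. Then (5) gives (7).

If $s\to\infty$, choose $\lambda\in(0,1]$ and lower $r$ so that $\Lambda:=D_\lambda=(1+\delta)(\log d+\lambda^{-1}\log s)$. Let $w$ be the weight of Lemma 1. A Gaussian integral and Lemma 1(i) give
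$$E_\theta e^{-\lambda\ell_w}=\exp\Big\{-\lambda\sum f_\lambda(w_k,\theta_k^2)\Big\}\le e^{-\lambda D_\lambda},\qquad\theta\in\Theta.\tag{8}$$
So eventually $sP_\theta(\ell_w<t)\le se^{-\lambda(D_\lambda-t)}\le s^{-\delta/2}$, which proves (7).

Thresholding $\ell_w$ at $\log d+\log\log d$ now gives $R^*\to0$.

For the adaptive statement, select row $j$ when
$$\max_\iota Z_j^\iota\ge\log d+\log\log d+h.$$
By Lemma 4, the expected number of false selections is at most $1/\log d$. By Lemmas 1(iii) and 5 and by (7), the expected number of missed components is at most $o(1)+se^{-c\Lambda^2}=o(1)$.

**(b)** Fix $\Gamma_0$ with $\limsup\Gamma<\Gamma_0<1$. By Lemma 1(ii), there is $\lambda\in[0,1]$ with $b_\lambda/a_\lambda=\log s/\log d$. Take $\lambda=0$ if $s=1$. Write $a=a_\lambda$ and $b=b_\lambda$. For $\lambda>0$ we have $D_\lambda=a+b/\lambda$, so
$$a\le\Gamma\log d,\qquad b\le\Gamma\log s.$$
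For $s=1$ the same bounds follow from continuity at $\lambda=0$.

Let $v,w,\omega,\bar v$ be as in Lemma 1, and put $x=(1+\lambda)\bar v$. Then $D(x)\le4a$, and by (4),
$$v=(1+\lambda w)x,\qquad\frac{1+x}{1+\lambda w}=1+\bar v.$$
Apply Lemma 2 to $x$, with $\Lambda=4\log d$ and $H=\operatorname{span}(v,c^2v,\omega x)$. Then $\theta=\sqrt v\,\zeta$ lies in $\Theta$ and gives equality in (8). So
$$d\tilde P_\theta=e^{\lambda(D_\lambda-\ell_w)}\,dP_\theta$$
defines a probability measure. It is the law of $(\sqrt x\,\zeta+\xi)/\sqrt{1+\lambda w}$. By the constraints on $\zeta$ and by (2),
$$\tilde E_\theta\ell_w=a,\qquad\widetilde{\operatorname{Var}}_\theta\,\ell_w\le\tfrac12\sum w_k^2+\sum\omega_kx_k\le10a,\qquad\mathrm{KL}(\tilde P_\theta\|P_\theta)=b.$$

Let $Q$ and $\tilde Q$ be the mixtures of $P_\theta$ and $\tilde P_\theta$. After rescaling coordinates, the bound of Lemma 2 holds for $\tilde Q$, with $N_{\bar v}=e^{\ell_w}P_0$ in place of $N_x$.

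Let $p=(\log d)/d$ and suppose $P_0(A)\le p$. Then
$$N_{\bar v}(A\cap\{\ell_w\le\Gamma_0\log d\})\le d^{\Gamma_0-1}\log d,$$
while $\tilde Q(\ell_w>\Gamma_0\log d)\to0$ by Chebyshev's inequality. Hence $\tilde Q(A)\to0$, uniformly in $A$. By convexity and data processing,
$$b\ge\mathrm{KL}(\tilde Q\|Q)\ge(1-o(1))\log\frac1{Q(A^c)}-o(1).$$
Since $b\le\Gamma_0\log s$, we obtain $Q(A^c)\ge(1-o(1))/s$. The second bound in Lemma 3 finishes the proof. ∎

## 7. Proof of Theorem 4

Write $n=n_\varepsilon$. At a fixed radius $D_*\asymp\varepsilon^{-2}$, so $r_*$ exists for small $\varepsilon$. Moreover
$$\rho_*:=r_*^2/\varepsilon^2=\max\Big\{\sum v_k:\ v\ge0,\ D(v)\le L,\ \sum c_k^2v_k\le\varepsilon^{-2}\Big\}.\tag{9}$$

**(a)** Let $K$ be the size of the support of $v^*$. By Lemma 1 and (3), $\varepsilon^{-2}\le Cc_K^2(L+\sqrt{KL})$. For both classes, $L=o(n)$ then forces $K/L\to\infty$. By Lemma 1(iii), $\max v^*_k\to0$. Therefore
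$$D_*\sim\tfrac14\sum(v_k^*)^2\ge u_\varepsilon^2/2\ge D_*,$$
where the last inequality uses $\phi(x)\le x^2/4$.

**(b)** The function $\alpha\mapsto\kappa_\alpha$ is continuous on $(0,1)$, with limits $0$ and $\kappa_1$ at the endpoints. So it takes every value in $(0,\kappa_1)$. Fix any $\alpha\in(0,1)$ with $\kappa_\alpha\le\kappa$, and put $K=\tau_\alpha n$.

For an upper bound, take $w_k=\alpha(1-(k/K)^{2\sigma})_+$. Every $v$ feasible in (9) satisfies $\sum k^{2\sigma}v_k\le n^{2\sigma+1}$. Since $\phi(x)\ge f_0(w,x)$,
$$L\ge\tfrac12\sum w_kv_k-G(w)\ge\frac\alpha2\Big(\sum v_k-K\int_0^1x^{2\sigma}v_\alpha\Big)-G(w).$$
By Riemann sums, $G(w)/K\to\int_0^1\{\frac\alpha2(1-x^{2\sigma})v_\alpha-\phi(v_\alpha)\}$. Hence
$$\rho_*\le n\tau_\alpha\int_0^1v_\alpha+\frac2\alpha(L-\kappa_\alpha n)+o(n).\tag{10}$$

For a lower bound, take $v_k=v_\alpha(k/K)$ for $k\le K$ and $v_k=0$ otherwise, and add $2(L-\kappa_\alpha n)_+$ to $v_1$. Since $\phi'\le1/2$ and $\varepsilon^2L\to0$, both constraints in (9) hold up to factors $1+o(1)$. By convexity of $D$, multiplying by a suitable $1-o(1)$ makes $v$ feasible. Thus
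$$\rho_*\ge(1-o(1))\Big\{n\tau_\alpha\int_0^1v_\alpha+2(L-\kappa_\alpha n)_+\Big\}.\tag{11}$$

If $\kappa_\alpha=\kappa$, the bounds (10) and (11) agree. If $\kappa_1\le\kappa\le\infty$, divide both by $L$, pass to the limit, and then let $\alpha\uparrow1$. The stated formula follows, because
$$\tau_\alpha\int_0^1v_\alpha-2\kappa_\alpha=\tau_\alpha\int_0^1\log(1+v_\alpha)\to2\sigma\tau_1.$$

**(c)** For $k>n$ we have $c_k^2\ge\varepsilon^{-2}$, so these coordinates contribute at most $1$ to (9). Jensen's inequality on the remaining coordinates gives $\rho_*\le1+\lceil n\rceil\phi^{-1}(L/\lceil n\rceil)$.

If $\kappa<\infty$, the vector equal to $\phi^{-1}(L/n)$ on the first $\lfloor(1-\delta)n\rfloor$ coordinates and zero elsewhere is eventually feasible, for each fixed $\delta>0$. If $\kappa=\infty$, the vector $(2L,0,0,\dots)$ is feasible, and $n\phi^{-1}(L/n)\sim2L$. These give the matching lower bounds. ∎
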